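# Comparison of Ising ferromagnets is decided by a single spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when a change of a priori measure increases the correlations of all ferromagnets with pair interactions. For two-point functions, and for long-range order, this happens if and only if it increases the second moment of one isolated spin in every external field. For higher correlations we give an exact criterion in terms of one-dimensional integrals, and a simple sufficient condition on moments.

It follows that spin ½ has the smallest correlations and the lowest critical temperature among all even measures of a given variance. We also prove the correlation version of the Dyson–Lieb–Simon inequalities: all spin-$S$ correlations decrease in $S$ when the spins are divided by $S$, and increase in $S$ when they are divided by $\sqrt{S(S+1)}$. Finally, we answer both questions posed by Madrid, Simon and Wells.

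## 1. Introduction

An *a priori measure* is an even probability measure $\rho\ne\delta_0$ on $\mathbb R$ with $\int e^{cs^2}d\rho<\infty$ for all $c$. We write $\rho(f)=\int f\,d\rho$ and $b_T=\frac12(\delta_T+\delta_{-T})$.

A *ferromagnet* consists of a finite set $\Lambda$, couplings $J_{xy}\ge0$ between distinct sites, fields $h_x\ge0$, and a priori measures $\rho_x$. Its Gibbs state $\langle\cdot\rangle$ is proportional to
$$
\exp\Big(\sum_{\{x,y\}}J_{xy}\sigma_x\sigma_y+\sum_xh_x\sigma_x\Big)\prod_x\rho_x(d\sigma_x).
$$
For a multi-index $A$, put $\sigma^A=\prod_x\sigma_x^{A_x}$ and $|A|=\sum_xA_x$.

On a countably infinite set of sites with $h=0$, let $G(x,y)$ be the limit of $\langle\sigma_x\sigma_y\rangle$ along increasing finite subsets. It exists in $[0,\infty]$ by the Griffiths inequalities [Gi]. The system is *ordered* if, for some $x$, $G(x,y)$ does not tend to $0$ as $y\to\infty$. For fixed $J$, let $T_c(\rho)$ be the supremum of the $T$ for which the system with couplings $J/T$ and all $\rho_x=\rho$ is ordered, with $\sup\emptyset=0$. Multiplying the spins by $c$ multiplies $T_c$ by $c^2$.

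### Previous results

* Griffiths [Gr] compared spin $S$ with spin ½.
* Van Beijeren and Sylvester [vBS] compared measures $\mu,\nu$ whose tail ratio $\mu([t,\infty))/\nu([t,\infty))$ is nondecreasing. This forces stochastic ordering of $|s|$, so it never compares distinct measures of equal variance.
* Wells (see [MSW]) proved that $\mu$ has larger correlations than $\nu$ if
$$
\iint(x+y)^m(x-y)^n\,d\mu(x)\,d\nu(y)\ge0\qquad\text{for all integers }m,n\ge0.\tag{1}
$$
This relation is written $\nu\triangleleft\mu$. His theorem also covers many-body interactions.
* Madrid, Simon and Wells [MSW] (see also [S2]) used (1) to prove
$$
T_c(\mu)\ge\mu(s^2)\,T_c(b_1)\tag{2}
$$
for spin $S\ne1$ and for one coordinate of a uniform unit vector. They showed that the required instance of (1) fails for other measures, including spin 1.

The question motivating [MSW] comes from Lieb's work on the classical limit [L]. Dyson, Lieb and Simon proved that the spin-$S$ partition function is monotone in $S$, in opposite directions for two scalings [S1, §II.9]. The question is whether correlation functions obey similar inequalities. The spin-$S$ results of [MSW] compare spin $S$ only with spin ½.

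### New results

**Definition.** Let $p\in\{1,2,\dots,\infty\}$. Write $\mu\succeq_p\nu$ if, in every ferromagnet having a site $o$ with $\rho_o=\nu$, replacing $\rho_o$ by $\mu$ does not decrease any $\langle\sigma^A\rangle$ with $|A|\le2p$.

This relation is transitive. It can be applied to one site after another, so it also compares systems in which many or all of the measures are changed.

The second moment of an isolated spin in a field $h$ is
$$
v_\rho(h)=\frac{\rho(s^2\cosh hs)}{\rho(\cosh hs)}.
$$

**Theorem 1 (single-spin criterion).** *The following are equivalent.*

* (a) *$v_\mu(h)\ge v_\nu(h)$ for all $h\ge0$.*
* (b) *$\mu\succeq_1\nu$.*
* (c) *For all $\Lambda,J,h$ and all $x,y\in\Lambda$, equal or not, $\langle\sigma_x\sigma_y\rangle$ is at least as large with $\mu$ at every site as with $\nu$ at every site.*
* (d) *Every ordered infinite ferromagnet remains ordered when $\nu$ is replaced by $\mu$ on any set of sites.*

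For higher correlations, define, for $a\ge0$,
$$
\mathrm{ch}_a(s)=\cosh as,\qquad \mathrm{sh}_a(s)=\frac{\sinh as}{a},\qquad \mathrm{sh}_0(s)=s,\qquad R[f]=\frac{\mu(f)}{\nu(f)}.
$$

**Theorem 2 (exact criterion in every degree).** *$\mu\succeq_p\nu$ if and only if*
$$
R\Big[\prod_{i\le2q}\mathrm{sh}_{a_i}\prod_{2q<i\le n}\mathrm{ch}_{a_i}\Big]\ \ge\ R\Big[\prod_{i\le n}\mathrm{ch}_{a_i}\Big]\tag{3}
$$
*for all integers $0\le q\le p$ and $n\ge2q$, and all $a_1,\dots,a_n\ge0$.*

Put $\alpha_k(\rho)=\rho(s^{2k+2})/\rho(s^{2k})$. By Cauchy–Schwarz, $\alpha_k(\rho)$ is nondecreasing in $k$.

**Theorem 3 (moment criterion).** *If $\alpha_k(\mu)\ge\alpha_k(\nu)$ for all $k\ge0$, then $\mu\succeq_\infty\nu$.*

**Corollary 4 (spin ½ is extremal).** *Every a priori measure $\mu$ of variance $v$ satisfies $\mu\succeq_\infty b_{\sqrt v}$. In particular, (2) holds for every $\mu$ and every $J$.*

Indeed, $\alpha_k(\mu)\ge\alpha_0(\mu)=v=\alpha_k(b_{\sqrt v})$.

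For $S\in\{\frac12,1,\frac32,\dots\}$, let $j$ be uniform on $\{-S,-S+1,\dots,S\}$, and let $T_c(S)$ be the critical temperature for the law of $j$. Let $\mu_S^+$ be the law of $j/S$, and $\mu_S^-$ the law of $j/\sqrt{S(S+1)}$. Let $U$ be the uniform measure on $[-1,1]$.

**Theorem 5 (Dyson–Lieb–Simon inequalities for correlations).**
$$
\mu^+_{1/2}\succeq_\infty\mu^+_1\succeq_\infty\mu^+_{3/2}\succeq_\infty\cdots\succeq_\infty U\succeq_\infty\cdots\succeq_\infty\mu^-_{3/2}\succeq_\infty\mu^-_1\succeq_\infty\mu^-_{1/2}.
$$
*Hence, for every $J$, $T_c(S)/S^2$ is nonincreasing, $T_c(S)/(S(S+1))$ is nondecreasing, and*
$$
S^2\,T_c(U)\le T_c(S)\le S(S+1)\,T_c(U).
$$

Section 5 gives similar monotonicity theorems for the lattice $\varphi^4$ model and other families. Section 6 answers the two questions of [MSW].

The proofs do not use duplicate variables. The random-cluster representation reduces an arbitrary ferromagnet to a star graph, and a Sturm-type comparison reduces the star to a single spin.

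## 2. Reduction to stars: proof of Theorem 2

### The random-cluster representation

Consider a ferromagnet with $h=0$. Write $\sigma_x=r_x\epsilon_x$, where, a priori, $r_x$ has the law of $|s|$ under $\rho_x$ and $\epsilon_x$ is an independent fair sign. Given $(r,\epsilon)$, declare each pair $xy$ open, independently, with probability
$$
(1-e^{-2J_{xy}r_xr_y})\,\mathbf 1\{\epsilon_x=\epsilon_y\}.
$$
Call the resulting configuration $\omega$. This is the Edwards–Sokal coupling, applied conditionally on $r$.

A probability measure is *associated* if bounded increasing functions have nonnegative covariance. We use the following standard facts.

1. Given $(r,\omega)$, the signs are constant on the clusters of $\omega$, and different clusters have independent fair signs [G, Ch. 1].
2. Given $r$, the configuration $\omega$ has the random-cluster law with cluster weight 2. This law is associated and is stochastically increasing in its edge parameters, hence in $r$ [G, Ch. 3].
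3. A probability measure with a positive log-supermodular density with respect to a product of measures on $\mathbb R$ is associated [FKG, P].

The next lemma is known; see [GKPPS] for a recent account of this representation. We include its short proof.

**Lemma 6.** *The law of $(r,\omega)$ is associated.*

*Proof.* The density of $r$ is proportional to the Ising partition function $Z(r)$ with couplings $J_{xy}r_xr_y$. For $x\neq y$, the Griffiths inequalities give
$$
\partial_{r_x}\partial_{r_y}\log Z=J_{xy}\langle\epsilon_x\epsilon_y\rangle_r+\sum_{u,w}J_{xu}J_{yw}r_ur_w\operatorname{Cov}_r(\epsilon_x\epsilon_u,\epsilon_y\epsilon_w)\ge0.
$$
So $r$ is associated, by fact 3. For increasing $F_1,F_2$, fact 2 now shows that both terms of
$$
\operatorname{Cov}(F_1,F_2)=\mathbb E\operatorname{Cov}(F_1,F_2\mid r)+\operatorname{Cov}\big(\mathbb E[F_1\mid r],\mathbb E[F_2\mid r]\big)
$$
are nonnegative. ∎

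By monotone convergence, $\mathbb E[F_1F_2]\ge\mathbb EF_1\,\mathbb EF_2$ holds for all nonnegative increasing $F_1,F_2$.

### Necessity of (3)

Take a star with centre $o$ and no field. For each $i$ with $a_i>0$, attach a leaf with measure $b_1$ and coupling $a_i$, and let $\tau_i$ be its spin. If $a_i=0$, put $\tau_i=\sigma_o$. When $\rho_o=\rho$, summing over the leaves gives
$$
\langle\tau_1\cdots\tau_{2q}\rangle=\Big(\prod_{i\le2q,\ a_i>0}a_i\Big)\,
\frac{\rho\big(\prod_{i\le2q}\mathrm{sh}_{a_i}\prod_{i>2q}\mathrm{ch}_{a_i}\big)}{\rho\big(\prod_i\mathrm{ch}_{a_i}\big)}.
$$
Comparing $\rho=\mu$ with $\rho=\nu$ gives (3).

### Sufficiency of (3)

**Step 1: removing the field.** Add a site $g$ with measure $b_1$ and couplings $J_{xg}=h_x$, and set the fields to zero. The original $\langle\sigma^A\rangle$ equals the new $\langle\sigma^A\rangle$ if $|A|$ is even, and the new $\langle\sigma^A\sigma_g\rangle$ if $|A|$ is odd. We may therefore assume that $h=0$ and that $|A|\le2p$ is even.

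**Step 2: conditioning on the clusters away from $o$.** Let $\mathbb P'$ be the law of $(r,\epsilon,\omega)$ for the ferromagnet with $o$ deleted. Let $\xi$ denote the radii and open edges in $\Lambda\setminus\{o\}$. Put $H=\sum_{y\ne o}J_{oy}\sigma_y$. In the full system with $\rho_o=\rho$, the joint law of $s=\sigma_o$ and the variables away from $o$ is proportional to
$$
e^{sH}\rho(ds)\,d\mathbb P'.\tag{4}
$$

For each cluster $K$ of $\xi$, put $a_K=\sum_{y\in K}J_{oy}r_y$. Call $K$ odd or even according to the parity of $\sum_{y\in K}A_y$. By fact 1,
$$
Z_\xi(s):=\mathbb E'[e^{sH}\mid\xi]=\prod_K\cosh(a_Ks)
$$
and
$$
N_\xi(s):=\mathbb E'\Big[s^{A_o}\prod_{y\ne o}\sigma_y^{A_y}\,e^{sH}\Bigm|\xi\Big]
=s^{A_o}\prod_{y\ne o}r_y^{A_y}\prod_{K\text{ odd}}\sinh(a_Ks)\prod_{K\text{ even}}\cosh(a_Ks).
$$
The number $A_o+\#\{\text{odd clusters}\}$ is even and at most $2p$. Since $\mathrm{sh}_0=s$ and $\mathrm{ch}_0=1$, inequality (3) gives
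$$
\mu(N_\xi)\ge W(\xi)\,\nu(N_\xi),\qquad\text{where }W(\xi)=R[Z_\xi].\tag{5}
$$

**Step 3: $W$ is increasing in $\xi$.** Increasing a radius can only increase one of the numbers $a=a_K$. Write $Z_\xi=\mathrm{ch}_aL$, where $L$ is the product over the other clusters. Then $\partial_aZ_\xi=a\,\mathrm{sh}_0\,\mathrm{sh}_aL$. For $a>0$, (3) with $q=1$ gives
$$
\partial_aR[Z_\xi]=\frac{\nu(\partial_aZ_\xi)}{\nu(Z_\xi)}\Big(R[\mathrm{sh}_0\,\mathrm{sh}_aL]-R[\mathrm{ch}_0\,\mathrm{ch}_aL]\Big)\ge0.
$$

Opening an edge either leaves the clusters unchanged or merges two of them. A merger replaces $\mathrm{ch}_a\mathrm{ch}_bL$ by
$$
\mathrm{ch}_{a+b}L=\mathrm{ch}_a\mathrm{ch}_bL+ab\,\mathrm{sh}_a\mathrm{sh}_bL.
$$
The new value of $W$ is a weighted average of $R[\mathrm{ch}_a\mathrm{ch}_bL]$ and $R[\mathrm{sh}_a\mathrm{sh}_bL]$. By (3), it is at least the old value.

**Step 4: conclusion.** Let $\mathbb E$ refer to the full system with $\rho_o=\nu$. By (4) and (5),
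$$
\langle\sigma^A\rangle_{\rho_o=\mu}
=\frac{\mathbb E'\mu(N_\xi)}{\mathbb E'\mu(Z_\xi)}
\ge\frac{\mathbb E'[W\nu(N_\xi)]}{\mathbb E'[W\nu(Z_\xi)]}
=\frac{\mathbb E[W\sigma^A]}{\mathbb E[W]}.
$$
These expectations are finite by the tail assumption on a priori measures.

In the full system,
$$
\mathbb E[\sigma^A\mid r,\omega]=r^A\,\mathbf 1\Big\{\sum_{y\in K}A_y\text{ is even for every cluster }K\text{ of }\omega\Big\}.
$$
This function and $W$ are both nonnegative and increasing in $(r,\omega)$. Lemma 6 gives $\mathbb E[W\sigma^A]\ge\mathbb E[W]\,\mathbb E[\sigma^A]$, which proves Theorem 2. ∎

## 3. Reduction to one spin: proofs of Theorems 1 and 3

Let $\mathcal L$ be the class of functions $\int\mathrm{ch}_t\,m(dt)$, where $m$ is a nonzero finite positive measure with compact support in $[0,\infty)$. This class is closed under products. It contains $\mathrm{ch}_a$ and $\mathrm{sh}_a(s)/s=\int_0^1\mathrm{ch}_{at}(s)\,dt$.

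**Lemma 7.** *If $v_\mu\ge v_\nu$ on $[0,\infty)$, then for all $a,b\ge0$ and $L\in\mathcal L$,*
$$
R[\mathrm{sh}_a\mathrm{sh}_bL]\ge R[\mathrm{ch}_a\mathrm{ch}_bL].
$$

*Proof.* By continuity, assume $a,b>0$. Put $\hat\rho(t)=\rho(\mathrm{ch}_t)$, so that $\hat\rho''=v_\rho\hat\rho$ and $\hat\rho'(0)=0$. Since
$$
(\hat\mu'\hat\nu-\hat\mu\hat\nu')'=(v_\mu-v_\nu)\hat\mu\hat\nu\ge0,
$$
the ratio $\hat\mu/\hat\nu$ is nondecreasing on $[0,\infty)$. The function $v_\nu$ is also nondecreasing there. Indeed, $v_\nu'(t)$ is the covariance of $s^2$ and $s\tanh ts$ under the probability measure proportional to $\mathrm{ch}_t\,d\nu$, and both functions increase with $|s|$.

Set
$$
\lambda=R[\mathrm{ch}_a\mathrm{ch}_bL],\qquad\eta=\mu-\lambda\nu,\qquad\psi=\hat\mu-\lambda\hat\nu.
$$
Then $\eta(\mathrm{ch}_a\mathrm{ch}_bL)=0$, and we must show that $\eta(\mathrm{sh}_a\mathrm{sh}_bL)\ge0$.

Since $\mathrm{ch}_a\mathrm{ch}_bL\in\mathcal L$, some average of $\psi$ vanishes. So $\psi(t_0)=0$ for some $t_0\ge0$. By the monotonicity of $\hat\mu/\hat\nu$, we have $\psi\le0$ on $[0,t_0]$ and $\psi\ge0$ on $[t_0,\infty)$. With $\kappa^2=v_\nu(t_0)$, it follows that
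$$
\psi''=v_\mu\hat\mu-\lambda v_\nu\hat\nu\ \ge\ v_\nu\psi\ \ge\ \kappa^2\psi\qquad\text{on }[0,\infty).
$$
As $\psi''(t)-\kappa^2\psi(t)=\eta((s^2-\kappa^2)\mathrm{ch}_t)$, we obtain
$$
\eta\big((s^2-\kappa^2)\tilde L\big)\ge0\qquad\text{for every }\tilde L\in\mathcal L.\tag{6}
$$

Now consider
$$
F(s)=\sinh as\,\sinh bs\,\cosh a\kappa\,\cosh b\kappa-\cosh as\,\cosh bs\,\sinh a\kappa\,\sinh b\kappa.
$$
It vanishes when $a=0$ or $b=0$, and differentiation gives
$$
\partial_a\partial_bF=\frac{s^2-\kappa^2}{2}\Big[\cosh((a+b)s)\cosh((a-b)\kappa)+\cosh((a-b)s)\cosh((a+b)\kappa)\Big].
$$
Integrating over $[0,a]\times[0,b]$ shows that $F=(s^2-\kappa^2)L_0$ with $L_0\in\mathcal L$. Applying (6) to $L_0L$ and using $\eta(\mathrm{ch}_a\mathrm{ch}_bL)=0$, we get
$$
0\le\eta(FL)=ab\,\cosh a\kappa\,\cosh b\kappa\;\eta(\mathrm{sh}_a\mathrm{sh}_bL).\qquad∎
$$

### Proof of Theorem 1

Lemma 7 and Theorem 2 give (a)⇒(b). Changing one site at a time gives (b)⇒(c), and passing to the infinite-volume limit gives (b)⇒(d). Taking $\Lambda$ to be a single site gives (c)⇒(a).

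It remains to prove (d)⇒(a). Suppose that $v_\mu(h)<v_\nu(h)$ for some $h$. Let $K_c\in(0,\infty)$ be the critical coupling of the nearest-neighbour Ising model on $\mathbb Z^2$, and choose $c$ with
$$
c\,v_\mu(h)<K_c<c\,v_\nu(h).
$$

Put $b_1$ spins on $\mathbb Z^2$, with no direct couplings. For each nearest-neighbour pair $uw$, add $n$ sites with measure $\rho$. Couple each of them to $u$ and $w$ with strength $\delta=\sqrt{c/n}$, and to a $b_1$ leaf of its own with strength $h$. Integrating out the added spins gives the Ising model on $\mathbb Z^2$ with coupling
$$
K_\rho=\frac n2\log\frac{\rho(\mathrm{ch}_h\,\mathrm{ch}_{2\delta})}{\rho(\mathrm{ch}_h)}\ \longrightarrow\ c\,v_\rho(h)\qquad(n\to\infty).
$$
For large $n$ we have $K_\mu<K_c<K_\nu$, so the system with $\rho=\nu$ is ordered.

The system with $\rho=\mu$ is not. Correlations between its $\mathbb Z^2$ spins tend to zero. Given these spins, different added site–leaf pairs are independent, and each added spin has conditional mean proportional to $\sigma_u+\sigma_w$. Hence all its two-point functions tend to zero, and (d) fails. ∎

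### Proof of Theorem 3

We first show that the hypothesis implies (a). It says that $\gamma_k=\mu(s^{2k})/\nu(s^{2k})$ is nondecreasing. Fix $h$, and let $\pi_k$ be the probability weights proportional to $\nu(s^{2k})h^{2k}/(2k)!$. Then
$$
v_\mu(h)=\frac{\sum_k\pi_k\gamma_k\alpha_k(\mu)}{\sum_k\pi_k\gamma_k}
\ge\frac{\sum_k\pi_k\gamma_k\alpha_k(\nu)}{\sum_k\pi_k\gamma_k}
\ge\sum_k\pi_k\alpha_k(\nu)=v_\nu(h).
$$
The second inequality is Chebyshev's inequality for the nondecreasing sequences $\gamma_k$ and $\alpha_k(\nu)$.

For each $j\ge0$, the normalized measures $s^{2j}\mu$ and $s^{2j}\nu$ also satisfy the hypothesis. Applying Lemma 7 to them gives
$$
R[s^{2j}\,\mathrm{sh}_a\mathrm{sh}_bL]\ge R[s^{2j}\,\mathrm{ch}_a\mathrm{ch}_bL]\qquad(L\in\mathcal L).\tag{7}
$$
Let $F_j=\prod_{i\le2j}\mathrm{sh}_{a_i}\prod_{i>2j}\mathrm{ch}_{a_i}$. For $j<q$, use (7) with $a=a_{2j+1}$, $b=a_{2j+2}$ and
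$$
L=\prod_{i\le2j}\frac{\mathrm{sh}_{a_i}}{s}\prod_{i>2j+2}\mathrm{ch}_{a_i}.
$$
This gives $R[F_{j+1}]\ge R[F_j]$. Thus $R[F_q]\ge R[F_0]$, which is (3), and Theorem 2 applies. ∎

## 4. Spin $S$: proof of Theorem 5

Put $X=S(S+1)$, and let $\alpha_k(S)$ be the moment ratios of the unscaled spin $j$. We will show that, for each $k$,
$$
\alpha_k(S)/S^2\text{ is nonincreasing and }\alpha_k(S)/X\text{ is nondecreasing in }S.\tag{8}
$$
Both quantities converge to $\alpha_k(U)$, by convergence of Riemann sums. So (8) and Theorem 3 imply Theorem 5.

The usual power-sum formulas give
$$
\alpha_0(S)=X/3,\qquad\alpha_1(S)=(3X-1)/5.
$$
They prove the first assertion of (8) for $k=0$ and the second for $k=0,1$.

For the remaining cases we interpolate in $S$. For real $S>0$, define
$$
Q_n(S)=\sum_{i=0}^\infty(S-i)_+^n,\qquad D_n=\frac{Q_n'}{Q_n}=\frac{nQ_{n-1}}{Q_n}\quad(n\ge2),\qquad w=\sqrt X.
$$
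When $2S$ is an integer and $k\ge1$, we have $\sum_{j=-S}^Sj^{2k}=2Q_{2k}(S)$. Therefore
$$
\alpha_k(S)=\frac{Q_{2k+2}}{Q_{2k}}=\frac{(2k+1)(2k+2)}{D_{2k+1}D_{2k+2}}.
$$
The following lemma thus completes the proof of (8).

**Lemma 8.** *On $(0,\infty)$, the function $SD_n$ is nondecreasing for $n\ge3$, and $wD_n$ is nonincreasing for $n\ge4$.*

*Proof.* For $\phi=S$ or $\phi=w$,
$$
\phi D_{n+1}=\frac{\phi\,Q_n}{\int_0^SQ_n}=\frac{\int_0^S(\phi'+\phi D_n)\,Q_n}{\int_0^SQ_n}.
$$
A running weighted average of a monotone function is monotone in the same direction. Also, $\phi'$ is constant for $\phi=S$, and $w''=-1/(4w^3)<0$. By induction on $n$, it therefore suffices to prove:

* (i) $w'+wD_3$ is nonincreasing;
* (ii) $SD_3$ is nondecreasing.

Put
$$
u=S+\tfrac12,\qquad t=S-\lfloor S\rfloor-\tfrac12,\qquad y=\tfrac14-t^2,\qquad z=y/X\in[0,1).
$$
Then $4Q_3=X^2-y^2$. Indeed, both sides equal $4S^3$ on $[0,1]$, and both increase by $4S^3$ from $S-1$ to $S$. Differentiating away from the integers gives
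$$
Q_3'=uX+ty,\qquad Q_3''=3(X+y).
$$
Define
$$
V=\frac{u+tz}{1-z^2},\qquad\theta=\frac{t+uz}{1-z^2}=t+zV.
$$
Since $u^2-t^2=X(1+z)$, we have
$$
V^2-\theta^2=uV-t\theta=\frac X{1-z}.
$$
Moreover, $D_3=4V/X$ and $D_3'=\frac{12}{X(1-z)}-D_3^2$. Using $w'=u/w$, we find
$$
w^3(wD_3)'=4uV+\frac{12X}{1-z}-16V^2=4t\theta-16\theta^2.\tag{9}
$$
The right side is at most $t^2/4\le1/16$, while $w^3w''=-1/4$. This proves (i).

For (ii), first let $S\le2$. With $x=(1-1/S)_+\in[0,\frac12]$, we have
$$
SD_3=3\,\frac{1+x^2}{1+x^3}.
$$
Its derivative in $x$ has the sign of $x(2-3x-x^3)\ge0$.

Now let $S\ge2$. From $(S/w)'=S/(2w^3)$ and (9),
$$
\frac{w^4}{S}(SD_3)'=2V+4t\theta-16\theta^2=(2-4z\theta)V-12\theta^2.
$$
Here $z\le1/24$ and $V>2$. Since $u\le X$, we also have $-\frac12\le t+uz\le t+y\le\frac12$, so $|\theta|<0.51$. The last expression therefore exceeds $1.9\cdot2-12(0.51)^2>0$. This proves (ii). ∎

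## 5. Other monotone families

**Corollary 9.** *In each of the following families, rescale every measure to have variance one.*

1. *Let $\rho_g\propto e^{-gs^4-a(g)s^2}ds$ for $g>0$, where $a(g)\in\mathbb R$ is fixed by the variance. Then $\rho_g\succeq_\infty\rho_{g'}$ for $g<g'$.*
2. *Let $\rho_D$ come from one coordinate of a uniform unit vector in $\mathbb R^D$. Then $\rho_{D+1}\succeq_\infty\rho_D$.*
3. *Let $\rho_\lambda$ come from the Blume–Capel measure $\lambda b_1+(1-\lambda)\delta_0$. Then $\rho_\lambda\succeq_\infty\rho_{\lambda'}$ for $0<\lambda<\lambda'\le1$.*

Part 1 says that, at fixed a priori variance, every correlation of the lattice $\varphi^4$ model decreases monotonically as the model moves from the Gaussian end to the Ising end.

*Proof.* We check the hypothesis of Theorem 3. In part 2, $\alpha_k=D(2k+1)/(D+2k)$, which is nondecreasing in $D$. In part 3, $\alpha_0=1$ and $\alpha_k=1/\lambda$ for $k\ge1$.

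For part 1, let $\mu=\rho_g$, $\nu=\rho_{g'}$, $\ell=s^2$ and $\gamma_k=\mu(\ell^k)/\nu(\ell^k)$. Then $\gamma_0=\gamma_1=1$. Suppose that $\gamma_{k-1}\le\gamma_k$, and put $\eta=\mu-\gamma_k\nu$. Thus $\eta(\ell^k)=0$ and $\eta(\ell^{k-1})\le0$.

The logarithm of $d\mu/d\nu$ is a strictly convex quadratic in $\ell$. So the set of $\ell\ge0$ where $d\mu/d\nu\le\gamma_k$ is an interval $[c,d]$. It is nonempty because $\eta(\ell^k)=0$. Hence
$$
0\le\eta\big(\ell^{k-1}(\ell-c)(\ell-d)\big)=\eta(\ell^{k+1})+cd\,\eta(\ell^{k-1})\le\eta(\ell^{k+1}).
$$
This gives $\gamma_{k+1}\ge\gamma_k$, and induction finishes the proof. ∎

## 6. The questions of Madrid, Simon and Wells

Question 1 of [MSW] asks whether the Wells relation (1) is transitive.

**Proposition 10.** *The Wells relation is not transitive, even among finitely supported even measures.*

*Proof.* We specify even measures by the law of $\ell=s^2$.

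* Under $\rho_1$, $\ell=2$.
* Under $\rho_2$, $\ell$ is $1$ or $3$ with equal probabilities.
* Under $\rho_3$, $\ell$ is $0,3,10$ with probabilities $0.2,\ 0.799,\ 0.001$.

By symmetry, only odd $m\ge n$ need to be checked in (1). Averaging over signs turns the integral into
$$
\mathbb E\big[(\ell-\ell')^nP(\ell,\ell')\big],\qquad P(x^2,y^2)=\tfrac12\big[(x+y)^{m-n}+(x-y)^{m-n}\big].
$$
The polynomial $P$ is symmetric and has nonnegative coefficients. Thus $P(3,2)\ge P(1,2)$, which gives $\rho_1\triangleleft\rho_2$.

Now let $\ell$ come from $\rho_3$ and $\ell'$ from $\rho_2$. Every negative term has $P\le P(3,0)$, and every positive term has $P\ge P(3,0)$. So $\rho_2\triangleleft\rho_3$ follows if, for all odd $n$,
$$
2\,\mathbb E(\ell-\ell')^n=0.799\cdot2^n+0.001\,(9^n+7^n)-0.2\,(3^n+1)\ge0.
$$
For $n=1$ and $n=3$ the values are $0.814$ and $1.864$. For $n\ge5$, use $0.001\cdot9^n\ge0.243\cdot3^n$ and $0.001\cdot7^n>0.2$.

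However, $\rho_3((\ell-2)^3)=-1.6+0.799+0.512<0$. So $\rho_1\triangleleft\rho_3$ fails at $m=n=3$. ∎

Question 2 of [MSW] asks whether $\sum_{j=-S}^S(|j|^p-M_p)^{2m+1}\ge0$ for all integers $S\ge2$ and all $p>1$, where $M_p$ is the mean of $|j|^p$. The answer is again no. We have $M_1=S(S+1)/(2S+1)>S/2$, so $M_p>S^p/2$ for $p$ close to 1. The negative term $j=0$ then has strictly the largest absolute value, and it dominates the sum for large $m$.

**Scope.** Our comparison theorems concern pair interactions and nonnegative fields. Some restriction on the interaction is necessary. Take the Gibbs weight $e^{J\sigma_o^2\sigma_y}$ with $\sigma_y=\pm1$. If $o$ carries spin 1, then
$$
\langle\sigma_y\rangle=\frac{2\sinh J}{1+2\cosh J}=1-e^{-J}+O(e^{-2J}).
$$
If $o$ carries $b_T$, then $\langle\sigma_y\rangle=\tanh(JT^2)$. Domination for all $J$ forces $T^2\le\frac12$, whereas spin 1 has variance $\frac23$. So Corollary 4 cannot be obtained by a method which, like that of Wells, applies to all polynomial ferromagnetic interactions. We do not know whether Theorem 3 extends to many-body interactions that are linear in each spin.
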